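\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\td}{td}

\title{$\PL(M)$ is not a quotient of a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\vspace{-1.2cm}
\begin{abstract}
For a compact PL manifold $M$, we prove that every abstract homomorphism from a completely metrizable or locally compact group onto $\PL(M)$ has open kernel. So $\PL(M)$ is not the quotient of a Polish group by any normal subgroup, closed or not. We also show that the only Baire group topology on $\PL(M)$, or on any locally moving subgroup of it, is the discrete one, and that the Polishable subgroups of $\PL(M)$ come from finite dimensional Lie groups, up to countable index. The same results hold for groups of semialgebraic homeomorphisms.
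\end{abstract}

\section{Introduction}

The algebraic structure of a large transformation group often leaves little freedom in the choice of a group topology. Kallman \cite{Kallman} showed that homeomorphism and diffeomorphism groups of manifolds have exactly one Polish group topology. The group $\PL(M)$ of piecewise linear homeomorphisms of a PL manifold has none. This was proved for the interval, the line and the circle by Cohen and Kallman \cite{CK}, and in all dimensions by Mann \cite{Mann}.

These proofs leave three questions open. They use separability, so they do not exclude other complete topologies. They use the fact that centralizers are closed, so they say nothing about quotients of Polish groups by dense normal subgroups. Finally, they do not determine which subgroups of $\PL(M)$ can act continuously as Polish groups. We answer all three questions for compact $M$.

Throughout, topological groups are Hausdorff. Manifolds are second countable, have positive dimension, and may have boundary. We realize a PL manifold $M$ as a closed polyhedron in Euclidean space. If $X$ is a compact semialgebraic set, $\SA(X)$ denotes the group of homeomorphisms of $X$ with semialgebraic graph. For compact $M$ we have
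$$\PL_0(M)\subset \PL(M)\subset \SA(M),$$
where $\PL_0(M)$ consists of the maps that are joined to the identity by a path of PL homeomorphisms fixing $\partial M$ pointwise. A space is \emph{\v{C}ech-complete} if it is a $G_\delta$ subset of a compact Hausdorff space. Such spaces are Baire, and they include all completely metrizable spaces and all locally compact Hausdorff spaces \cite[\S\S3.9, 4.3]{Engelking}.

\begin{theorem}\label{main}
Let $M$ be a compact PL manifold. Let $\Gamma=\PL(M)$ or, more generally, let $\Gamma$ be any group with $\PL_0(M)\subset\Gamma\subset\SA(M)$. Then every abstract homomorphism from a \v{C}ech-complete group onto $\Gamma$ has open kernel. In particular, $\Gamma$ is not a homomorphic image of a Polish group.
\end{theorem}

Mann's theorem for compact $M$ is the case of an isomorphism with Polish domain. For isomorphisms, we can weaken completeness to the conclusion of the Baire category theorem, and treat many more groups. A group of homeomorphisms is \emph{locally moving} if every nonempty open set supports a nontrivial element of the group.

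\begin{theorem}\label{baire}
\emph{(a)} If $X$ is a compact semialgebraic set and $\Gamma\subset\SA(X)$ is locally moving, then every Baire group topology on $\Gamma$ is discrete.

\emph{(b)} Let $M$ be any PL manifold, compact or not. In every Baire group topology on $\PL(M)$, the pointwise stabilizer of each compact subset of $M$ is open.
\end{theorem}

Part (b) is optimal, because these stabilizers are a neighborhood basis for a completely metrizable group topology. Since the stabilizer of an interior point has uncountable index, it shows that $\PL(M)$ never has a separable Baire group topology.

Both parts come from a structure theorem. A \emph{connected Lie subgroup} of a group of homeomorphisms means the image of a connected finite dimensional Lie group under an injective homomorphism that is continuous for the compact-open topology. It always carries the topology of that Lie group.

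\begin{theorem}\label{lie}
Let $\G$ be $\PL(M)$ or $\SA(X)$, with $M$ and $X$ compact, and give $\G$ the compact-open topology. Let $G$ be a Baire group and $\phi:G\to\G$ a continuous (or just Baire measurable) homomorphism. Then there is a connected Lie subgroup $L\subset\G$, normalized by $\phi(G)$, such that $\phi^{-1}(L)$ is open in $G$ and $\phi:\phi^{-1}(L)\to L$ is continuous.
\end{theorem}

A subgroup of a topological group is \emph{Polishable} if it has a Polish group topology for which the inclusion is continuous.

\begin{corollary}\label{polishable}
With $\G$ as above, a subgroup $\Gamma\subset\G$ is Polishable if and only if it normalizes a connected Lie subgroup $L\subset\G$ such that $\Gamma\cap L$ is Polishable in $L$ and has countable index in $\Gamma$. If $\Gamma$ is closed in the full homeomorphism group, then $\Gamma$ is a Lie group.
\end{corollary}

Every connected linear Lie group is a Lie subgroup of some $\PL(M)$, and measurability cannot be dropped from Theorem \ref{lie}; see Examples \ref{hopf} and \ref{shear}. Mann \cite{Mann} also proved that the group of piecewise projective homeomorphisms of the circle has no Polish group topology. This result improves in the same way.

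\begin{corollary}\label{projective}
The group of piecewise projective homeomorphisms of $S^1$ has no non-discrete Baire group topology, and every homomorphism from a \v{C}ech-complete group onto it has open kernel.
\end{corollary}

Our proofs count dimensions, where those of \cite{Mann} use free subgroups. The starting point is a semialgebraic form of the classical fact that $\PL(M)$ is a countable union of finite dimensional compacta \cite{Geoghegan,KW}. A Baire category argument, like the one applied to break points in \cite{CK}, puts an identity neighborhood inside one of these compacta. We then extract a Lie group from it by an argument modeled on group chunk constructions \cite{Weil,Pillay}. This proves Theorem \ref{lie} and, with a lemma of Kallman, Theorem \ref{baire}.

To prove Theorem \ref{main} it remains to show that the kernel is closed. If it is not, certain infinite systems of equations can be solved in $\Gamma$. This principle goes back to Higman \cite{Higman} and Dudley \cite{Dudley}; see also \cite{CoKa}. It is usually applied to equations involving roots, but roots are hard to control in $\PL(M)$, which can contain torsion and flows. We use conjugacy equations instead, and show that a solution would have infinite transcendence degree.

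Two problems remain that we do not settle. We do not know whether $\PL(M)$ can be a homomorphic image of a Polish group when $M$ is noncompact. Nor do we classify the subgroups of $\PL(M)$ that have a Polish group topology for which the action on $M$ is discontinuous.

\section{Groups of semialgebraic transformations}\label{general sec}

\subsection{General results}

We use the following standard facts about semialgebraic sets \cite{BCR,vdD}, with the convention $\dim\emptyset=-\infty$. Semialgebraic maps are not assumed continuous.
\begin{itemize}
\item A set defined from semialgebraic sets by a first-order formula is semialgebraic, and is defined over the same field (Tarski--Seidenberg).
\item A semialgebraic set has finitely many connected components, and they are semialgebraic. Dimension is preserved by closure and by semialgebraic bijections.
\item A semialgebraic set $Z$ of dimension $d$ has a relatively open semialgebraic subset $Z^\circ$ which is a topological $d$-manifold and satisfies $\dim(Z\setminus Z^\circ)<d$. By invariance of domain, $Z$ has nonempty interior in any $d$-manifold that contains it. By Baire's theorem, $Z$ is not covered by countably many semialgebraic sets of smaller dimension.
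\item If $\dim Z=d$ and $T\subset Z\times Z$ is semialgebraic with $\dim T<2d$, then for either projection, the points over which the fiber of $T$ has dimension $d$ form a semialgebraic set of dimension less than $d$.
\end{itemize}

Let $X$ be a compact semialgebraic set. Unless we say otherwise, groups of homeomorphisms of $X$ carry the topology of uniform convergence.

\begin{definition}
A \emph{family} is a collection $(g_p)_{p\in P}$ of continuous maps $X\to\R^m$ such that $P$ and $\{(p,x,g_p(x))\}$ are semialgebraic. It is a \emph{compact family} if $P$ is compact and $p\mapsto g_p$ is continuous.
\end{definition}

Let $\G$ be $\SA(X)$, or $\PL(X)$ if $X$ is a compact polyhedron. Then $\G$ is a union of countably many families. In the first case, fix the shape of a formula defining the graph and use its coefficients as parameters. In the second, write the graph as a union of a fixed number of simplices and use their vertices. In both cases, being the graph of a homeomorphism of $X$ is a first-order condition on the parameters.

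\begin{lemma}\label{sigma}
Every family is a countable union of compact families.
\end{lemma}

\begin{proof}
By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, $P$ has a finite semialgebraic partition such that the projection of $\{(p,x,g_p(x))\}$ to $P$ is a trivial bundle over each piece. The fibers are compact, so on each piece the graph of $g_p$ varies continuously in the Hausdorff metric. Hence $g_p$ varies continuously in the uniform metric. Each piece is a finite union of sets of the form $\{q_0=0,\ q_1>0,\dots,q_s>0\}$ with the $q_i$ polynomials, and such a set is a countable union of compact semialgebraic sets.
\end{proof}

\begin{proposition}\label{exhaust}
There are compact symmetric sets $\id\in K_1\subset K_2\subset\cdots$ with union $\G$ such that $K_NK_N\subset K_{N+1}$ and each $K_N$ is parametrized injectively by a compact family. We may require $K_1$ to contain a given compact family of elements of $\G$.
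\end{proposition}

\begin{proof}
Write $\G$ as a union of compact families $F_1,F_2,\dots$, starting with the given one. Put $K_1=\{\id\}\cup F_1\cup F_1^{-1}$ and $K_{N+1}=K_NK_N\cup F_{N+1}\cup F_{N+1}^{-1}$. Each $K_N$ is parametrized by a compact family $(g_p)_{p\in P}$, and $g_p=g_q$ is a closed semialgebraic equivalence relation on $P$. By a theorem of Brumfiel \cite{Brumfiel} (see also \cite[Chapter 10]{vdD}), the classes of a closed semialgebraic equivalence relation on a compact semialgebraic set are the fibers of a continuous semialgebraic map to some $\R^s$. The image of this map is the required parameter set.
\end{proof}

We fix such a sequence and identify each $K_N$, homeomorphically, with its parameter set. The inclusions, inversions and products between the $K_N$ are semialgebraic maps, since they can be defined in terms of the action on $X$. A subset of $\G$ is called \emph{semialgebraic} if it is a semialgebraic subset of some $K_N$. Such sets have compact semialgebraic closures. Their products and inverses are semialgebraic, and translation preserves their dimension.

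\subsection{Lie subgroups}

A Lie subgroup need not be closed, and its topology may be finer than the induced one. The next lemma shows that semialgebraic sets do not see the difference.

\begin{lemma}\label{frontier}
Let $L\subset\G$ be a connected Lie subgroup with a compact identity neighborhood $C$ that is semialgebraic in $\G$. If $E\subset L$ is semialgebraic, then its closure $\overline E$ in $\G$ is a compact subset of the Lie group $L$.
\end{lemma}

\begin{proof}
Assume $E\neq\emptyset$, and let $d=\dim L=\dim C$. The set $EC$ contains a translate of $C$ and is covered by countably many of them. So $Z=\overline{EC}$ has dimension $d$.

Let $x\in\overline E$. Then $xC\subset Z$, and there is an interior point $w$ of $C$ with $xw\in Z^\circ$. By invariance of domain, $xC$ contains a neighborhood of $xw$ in $Z$. If $x'\in\overline E$ is close to $x$, then $x'w\in Z$ is close to $xw$, and so $x'\in xCC^{-1}$. Taking $x'\in E$ shows that $x\in L$. By compactness, $\overline E$ is covered by finitely many of the compact subsets $xCC^{-1}$ of $L$. It is also closed in $L$, hence compact in $L$.
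\end{proof}

\begin{proposition}\label{bounded}
Let $G$ be a topological group and $\phi:G\to\G$ a continuous homomorphism that maps an identity neighborhood into some $K_N$. Then the conclusion of Theorem \ref{lie} holds.
\end{proposition}

\begin{proof}
Let $d$ be the least dimension of a semialgebraic set that contains the image of an identity neighborhood. Choose such a set $Z$ and an identity neighborhood $V$ with $\phi(V^2)\subset Z$. Put $S=\phi(V)$. Thus $S\subset SS\subset Z$, and $S$ lies in no semialgebraic set of dimension less than $d$.

\medskip
\noindent\emph{Step 1: generic pairs.}
Let $P=\{(u,v)\in Z^\circ\times Z^\circ: uv\in Z^\circ\}$, and let $\Omega$ be the interior of $P$ in $Z^\circ\times Z^\circ$. The set $(S\times S)\setminus\Omega$ lies in the union $T$ of
$$P\setminus\Omega,\quad (Z\setminus Z^\circ)\times Z,\quad Z\times(Z\setminus Z^\circ),\quad \{(u,v)\in Z\times Z: uv\in Z\setminus Z^\circ\}.$$
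Each of these is semialgebraic of dimension less than $2d$. For the last one, use the injection $(u,v)\mapsto(u,uv)$. So we can choose $v_0\in S$ over which the fiber of $T$ has dimension less than $d$. We can then choose $u_0\in S$ outside this fiber, such that the fiber of $T$ over $u_0$ also has dimension less than $d$. Now $(u_0,v_0)\in\Omega$, and the semialgebraic set
$$A=\{u\in Z:(u,v_0)\in\Omega\text{ and }(u_0,u)\in\Omega\}$$
satisfies $S\subset A\cup R$ for a semialgebraic set $R$ with $\dim R<d$.

Write $E\sim E'$ if the subsets $E,E'$ of $\G$ agree in a neighborhood of $\id$. Let $(u,v)\in\Omega$. Left translation by $u$ maps a neighborhood of $v$ in $Z^\circ$ injectively into $Z^\circ$. By invariance of domain, $uZ$ and $Z$ agree near $uv$. In the same way $Zv$ and $Z$ agree near $uv$. Therefore
\begin{equation}\label{germs}
Zv^{-1}\sim u^{-1}Zv^{-1}\sim u^{-1}Z .
\end{equation}
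Let $Y=u_0^{-1}Z^\circ$, a $d$-manifold containing $\id$. Applying \eqref{germs} to $(u_0,v_0)$, $(u,v_0)$ and $(u_0,u)$ gives
\begin{equation}\label{germsA}
u^{-1}Z\sim Y\sim Zu^{-1}\qquad\text{for all }u\in A.
\end{equation}

\noindent\emph{Step 2: the Lie group.}
Let $y,y'\in Y$ be close to $\id$. Since $Y\sim Zv_0^{-1}$, we have $(u_0y,y'v_0)\in\Omega$. Hence $yy'\in u_0^{-1}Zv_0^{-1}$, and so $yy'\in Y$ by \eqref{germs}. The map $(y,y')\mapsto(y,yy')$ is thus a continuous injection of a neighborhood of $(\id,\id)$ in $Y\times Y$ into $Y\times Y$. By invariance of domain, its image contains $(y,\id)$ for all $y\in Y$ near $\id$. That is, $y^{-1}\in Y$ for these $y$.

Choose a symmetric open neighborhood $W$ of $\id$ in $Y$ with $W^3\subset Y$. Conjugation by an element of $W$ maps $W$ continuously into $Y$. It follows that the neighborhoods of $\id$ in $W$ are an identity neighborhood basis for a group topology on $\langle W\rangle$, finer than the one induced from $\G$. By invariance of domain again, $W$ is open in this group and keeps its topology. So $\langle W\rangle$ is locally Euclidean, and its identity component $L$ is a Lie group by the Gleason--Montgomery--Zippin theorem \cite{MZ}. A small compact semialgebraic neighborhood $C$ of $\id$ in $Y$ is an identity neighborhood in $L$, so Lemma \ref{frontier} applies to $L$.

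\medskip
\noindent\emph{Step 3: $\phi^{-1}(L)$ is open.}
Every small neighborhood of $\id$ in $Y$ generates $L$. By \eqref{germsA}, each $u\in A$ satisfies $uYu^{-1}\sim Y$, and hence normalizes $L$. Also by \eqref{germsA}, the coset $uL$ is a locally constant function of $u\in A$. Thus, if $A_1,\dots,A_s$ are the components of $A$, each semialgebraic set $A_iA_j^{-1}$ lies in a single left coset of $L$. By Lemma \ref{frontier}, its closure is a left translate of a compact subset of $L$.

Let $V_1$ be an identity neighborhood with $V_1^2\subset V$, and let $g\in V_1$. By minimality of $d$, there is $z\in\phi(V_1)$ outside $R\cup\phi(g)^{-1}R$. Both $z$ and $\phi(g)z$ lie in $S\setminus R\subset A$. Hence $\phi(V_1)\subset\bigcup_{i,j}A_iA_j^{-1}$. Those $A_iA_j^{-1}$ that are not contained in $L$ avoid a neighborhood of $\id$. So $\phi$ maps a smaller identity neighborhood into a compact subset of $L$, on which the topologies of $L$ and $\G$ agree. Therefore $\phi^{-1}(L)$ is open and $\phi:\phi^{-1}(L)\to L$ is continuous.

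Finally, let $g\in G$. The semialgebraic set $C\cap\phi(g)C\phi(g)^{-1}$ contains the image of an identity neighborhood. It therefore has dimension $d$, and has interior in $L$. As $L$ is connected, $L\subset\phi(g)L\phi(g)^{-1}$. This holds for all $g$, so $\phi(G)$ normalizes $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
A Baire measurable homomorphism from a Baire group to a separable group is continuous (Pettis; see \cite[Theorem 9.10]{Kechris}). So the sets $\phi^{-1}(K_N)$ are closed, and one of them has interior. Then $\phi^{-1}(K_{N+1})$ is an identity neighborhood, and Proposition \ref{bounded} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polishable}]
If $\Gamma$ is Polishable, apply Theorem \ref{lie} to the inclusion. The open subgroup $\Gamma\cap L$ is Polish and has countable index. Conversely, suppose $L$ is given, and equip $\Gamma\cap L$ with its Polish topology. Conjugation by an element of $\Gamma$ is an automorphism of this Polish group with closed graph, so it is continuous. Declaring $\Gamma\cap L$ to be open then gives a Polish group topology on $\Gamma$ with continuous inclusion.

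If $\Gamma$ is closed in the homeomorphism group, apply Theorem \ref{lie} to $\Gamma$ with the compact-open topology. This topology agrees with that of $L$ on the open subgroup $\Gamma\cap L$. Being Polish, this subgroup is closed in $L$, and hence is a Lie group.
\end{proof}

For a group $\Gamma$ of homeomorphisms and a set $U$, let $\Gamma_U$ be the subgroup fixing the complement of $U$ pointwise.

\begin{lemma}\label{disjoint}
Let $L$ be a connected Lie subgroup of $\G$. If $U_1,\dots,U_r$ are disjoint open sets and each $L_{U_i}$ is non-discrete in $L$, then $r\le\dim L$.
\end{lemma}

\begin{proof}
Each $L_{U_i}$ is closed in $L$, so it is a Lie group of positive dimension. Multiplication $L_{U_1}\times\dots\times L_{U_r}\to L$ is a continuous injective homomorphism.
\end{proof}

\begin{example}\label{hopf}
For $m\geq2$, the affine structure on the Hopf manifold $M=(\R^m\setminus\{0\})/(x\sim2x)$ makes it a compact PL manifold. The group $\SL_m(\R)$ acts on $M$ faithfully and continuously by locally affine maps. So every connected linear Lie group is a Lie subgroup of some $\PL(M)$.
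\end{example}

\begin{example}\label{shear}
On the torus $\R^2/\Z^2$, consider the maps $(x,y)\mapsto(x+\psi(y),y)$, where $\psi:\R/\Z\to\R$ is PL and $\psi(0)=0$. They form a rational vector space of dimension continuum, so this group is abstractly isomorphic to the Polish group $\R$. A subgroup of countable index has uncountably many elements supported in each horizontal annulus. By Lemma \ref{disjoint}, it lies in no connected Lie subgroup. Thus Theorem \ref{lie} fails for abstract homomorphisms.
\end{example}

\subsection{Baire topologies}

For locally moving groups, measurability is automatic. The argument is due to Kallman \cite{Kallman}; compare \cite{CK,Mann}.

\begin{lemma}\label{kallman}
Let $\Gamma$ be a locally moving group of homeomorphisms of a compact metric space $X$. For every Baire group topology $\tau$ on $\Gamma$, the inclusion $(\Gamma,\tau)\to\Homeo(X)$ is continuous.
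\end{lemma}

\begin{proof}
If $O$ is open and nonempty, then $\Gamma_O$ is nonabelian. Indeed, a nontrivial element moves some open $O'\subset O$ off itself, and then commutes with no nontrivial element of $\Gamma_{O'}$. Hence, for open sets $U,U'$ and $g\in\Gamma$, we have $g(U)\cap U'=\emptyset$ if and only if $g\Gamma_Ug^{-1}$ commutes with $\Gamma_{U'}$. So it is a $\tau$-closed condition that the graph of $g$ avoid $U\times U'$, and therefore also that it avoid a given open subset of $X\times X$. In particular, closed balls of the uniform metric are $\tau$-closed. Every open subset of $\Homeo(X)$ is a countable union of closed balls. So the inclusion is Borel, and it is continuous by Pettis' theorem.
\end{proof}

\begin{proposition}\label{discrete}
Let $\Gamma\subset\G$ be locally moving. Let $\tau$ be a group topology on $\Gamma$ for which the inclusion is continuous and some identity neighborhood lies in some $K_N$. Then $\tau$ is discrete.
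\end{proposition}

\begin{proof}
Let $L$ be given by Proposition \ref{bounded}, and suppose that a net of elements $g_i\neq\id$ converges to $\id$ in $\tau$. It eventually lies in $L$ and converges there. So we may write $g_i=\exp\xi_i$, with $0\ne\xi_i\to0$ in the Lie algebra. After passing to a subnet, $\xi_i/\|\xi_i\|\to\xi$. Fix $t>0$ with $\exp(t\xi)\neq\id$, and let $m_i=\lfloor t/\|\xi_i\|\rfloor$. Then $g_i^{m_i}\to\exp(t\xi)$ uniformly. Thus there is a nonempty open set $O$ with $g_i^{m_i}(O)\cap O=\emptyset$ for all large $i$. For these $i$, the map $g_i$ commutes with no nontrivial element of $\Gamma_O$.

Let $U\subset O$ be open and nonempty, and let $h\in\Gamma$ be nontrivial with compact support in $U$. The commutators $[g_i,h]$ converge to $\id$ in $\tau$, hence in $L$. They are eventually nontrivial and supported in $U$. So $L_U$ is non-discrete. A space with a locally moving action has no isolated points, so $O$ contains infinitely many disjoint such sets $U$. This contradicts Lemma \ref{disjoint}.
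\end{proof}

\begin{proof}[Proof of Theorem \ref{baire}]
(a) By Lemma \ref{kallman}, the inclusion is continuous. One of the closed sets $\Gamma\cap K_N$ has interior, so $K_{N+1}$ contains an identity neighborhood. Now apply Proposition \ref{discrete}.

(b) By (a), we may assume that $M$ is noncompact. Let $\tau$ be a Baire group topology on $\Gamma=\PL(M)$. Lemma \ref{kallman}, applied to the one-point compactification, shows that $\tau$-convergence implies uniform convergence on compact sets.

Let $Q\subset M$ be a closed PL ball of dimension $n=\dim M$. We first show that $\Gamma_Q$ is discrete. By Lemma \ref{sigma}, the PL embeddings of $Q$ in the ambient Euclidean space form a countable union of compact families. So there is a nonempty $\tau$-open set $\mathcal O$ whose elements restrict on $Q$ to members of a single compact family $(e_p)$ of PL embeddings. Fix $g_0\in\mathcal O$. The condition $e_p(Q)=g_0(Q)$ is closed and semialgebraic, so the maps $g_0^{-1}e_p$ that satisfy it form a compact family in $\PL(Q)$. This family contains the restrictions of all elements of $\Gamma_Q\cap g_0^{-1}\mathcal O$. Include it in $K_1$ and apply Proposition \ref{discrete} to the locally moving group $\Gamma_Q\subset\PL(Q)$. This shows that $\Gamma_Q$ is discrete.

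Suppose that the support of $h\in\Gamma$ lies in the interior of $Q$ relative to $M$. Then $[g,h]\in\Gamma_Q$ for all $g$ near $\id$, and so $[g,h]=\id$ for all $g$ near $\id$. Thus the centralizer of $h$ is open.

Around an interior point of $M$, take coordinates with $Q=[-2,2]^n$, and let $J=[-1,1]^n$. For each vertex $v$ of $J$, choose $s_v\in\Gamma$ supported in the interior of $Q$ with $s_v(x)=(x+v)/2$ on $J$. Choose also $h\neq\id$ supported in $J$. Every dyadic subcube of $J$ supports a conjugate of $h$ by a word in the $s_v$. An element commuting with $h$ and all the $s_v$ preserves the supports of these conjugates, and so fixes $J$ pointwise. Hence the pointwise stabilizer of $J$ is open. It follows that the same holds for every compact subset of $M\setminus\partial M$.

Around a boundary point, take $Q=[-2,2]^{n-1}\times[0,2]$ and $J=[-1,1]^{n-1}\times[0,1]$. Choose $s\in\Gamma$, supported in the interior of $Q$ relative to $M$, with $s(x,t)=(x,t/2)$ on $J$. The elements that commute with $s$ and fix $[-1,1]^{n-1}\times[\frac12,1]$ pointwise form an open subgroup, and this subgroup fixes $J$ pointwise. Every compact set is covered by finitely many sets $J$ of the two kinds, which proves (b).
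\end{proof}

To see that (b) is optimal, exhaust $M$ by compact sets $M_j\subset\interior M_{j+1}$. Let the distance between distinct $g,h\in\PL(M)$ be $2^{-j}$, where $j$ is least such that $g,h$ or $g^{-1},h^{-1}$ differ on $M_j$. This metric defines the group topology given by the pointwise stabilizers of compact sets. It is complete, since a Cauchy sequence and its sequence of inverses are eventually constant on each $M_j$.

\section{Conjugacy in $\PL(M)$}\label{conj sec}

Let $M$ be a compact PL manifold of dimension $n$. We construct $f\in\PL_0(M)$ such that the maps conjugating a given element to a local perturbation of $f$ depend on boundedly many parameters. The bound does not depend on the complexity of the perturbation.

\begin{lemma}\label{sink}
Let $\Delta\subset\R^n$ be an $n$-simplex with barycenter $0$, and let $\rho(x)=\min\{t\geq0:x\in t\Delta\}$. There is a PL homeomorphism $f$ of $\Delta$, fixing $\partial\Delta$ pointwise, such that
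\begin{itemize}
\item[(i)] near $0$, $f$ is a diagonal linear map $D$ whose eigenvalues $\lambda_1,\dots,\lambda_n\in(0,1)$ are multiplicatively independent;
\item[(ii)] $\rho(f(x))<\rho(x)$ for all $x\in\interior\Delta\setminus\{0\}$.
\end{itemize}
In particular, every forward orbit in $\interior\Delta$ converges to $0$.
\end{lemma}

\begin{proof}
Decompose $\Delta$ into $\frac12\Delta$ and the convex hulls of $F\cup\frac12F$, for the facets $F$ of $\Delta$. Triangulate this cell complex without adding vertices \cite[Proposition 2.9]{RS}. The condition $D(\Delta)\subset\interior\Delta$ is open and holds for scalars in $(0,1)$. So it holds for some $D$ as in (i) arbitrarily close to the identity. Let $f$ fix the vertices of $\Delta$, agree with $D$ on those of $\frac12\Delta$, and be affine on each simplex. Extend $f$ by the identity to $\R^n$. If $D$ is close enough to the identity, then $f-\id$ has Lipschitz constant less than $1$. So $f$ is a homeomorphism, and it preserves $\Delta$.

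On $\frac12\Delta$ we have $f=D$, and (ii) is clear. On every other simplex, $\rho$ is affine and $\rho\circ f$ is convex. We have $\rho\circ f\le\rho$ at all vertices, with strict inequality at the vertices of $\frac12\Delta$. A point of such a simplex with $\rho<1$ has positive weight on one of the latter vertices, and (ii) follows. Finally, a limit point $z$ of a forward orbit in $\interior\Delta$ satisfies $\rho(f(z))=\rho(z)<1$, so $z=0$.
\end{proof}

Triangulate $M$ with $n$-simplices $\Delta_1,\dots,\Delta_r$, and identify each of them affinely with $\Delta$. Let $o_i$ be the barycenter of $\Delta_i$. From now on, $f\in\PL(M)$ is the map that acts on every $\Delta_i$ as in Lemma \ref{sink}. By the Alexander trick, $f\in\PL_0(M)$.

A \emph{wandering box} is an open cube $B$, with closure in some $\interior\Delta_i\setminus\{o_i\}$, such that the sets $f^j(B)$, $j\in\Z$, are pairwise disjoint. By (ii), every nonempty open subset of $M$ contains one. Fix a wandering box $B$, and let $c\in\SA(M)_B$. For $m\geq0$,
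\begin{equation}\label{orbit}
(cf)^m(p)=\begin{cases}
f^{m-j}cf^j(p)&\text{if }p\in f^{-j}(B)\text{ for some }1\le j\le m,\\
f^m(p)&\text{otherwise.}
\end{cases}
\end{equation}
So every forward $cf$-orbit in $\interior\Delta_i$ converges to $o_i$. The open simplices have dense union, so the $o_i$ are the only fixed points of $cf$ that attract a neighborhood. Near each of them, $cf=D$.

\begin{lemma}\label{rigid}
Let $c,c'\in\SA(M)_B$, and let $h\in\SA(M)$ satisfy $h(cf)h^{-1}=c'f$.
\begin{itemize}
\item[(a)] The map $h$ permutes the $o_i$. In the chosen coordinates, it is a diagonal linear map on each open orthant near each $o_i$.
\item[(b)] If $h$ is the identity near every $o_i$, then $h=\id$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first statement follows from the description of the $o_i$ above. In coordinates centered at $o_i$ and $h(o_i)$, we have $h(Dt)=Dh(t)$ on a small cube $(-\epsilon,\epsilon)^n$. Let $J$ be this cube with the coordinate hyperplanes removed. The functions $q_l(t)=h_l(t)/t_l$ on $J$ are continuous and semialgebraic, and $q_l(Dt)=q_l(t)$.

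The forward $D$-orbit of each $t\in J$ is Zariski dense in $\R^n$. Indeed, a polynomial $\sum b_\alpha x^\alpha$ takes the value $\sum b_\alpha t^\alpha(\lambda^\alpha)^m$ at $D^mt$, and the numbers $\lambda^\alpha$ are distinct. So this vanishes for all $m\geq0$ only if every $b_\alpha$ is zero. A Zariski dense semialgebraic set has interior, so every nonempty level set of $q_l$ has interior. Hence $q_l$ takes countably many values, and is constant on each component of $J$.

(b) Let $M'=\bigcup_i\interior\Delta_i$. For $p\in M'$ and large $m$,
$$h(p)=(c'f)^{-m}h(cf)^m(p)=(c'f)^{-m}(cf)^m(p).$$
By \eqref{orbit}, $h=f^{-j}(c')^{-1}cf^j$ on $f^{-j}(B)$ for each $j\ge1$, and $h=\id$ on the rest of $M'$. If $c\neq c'$, the set $\{p\in M':h(p)\neq p\}$ is contained in the union of the disjoint open sets $f^{-j}(B)$, $j\geq 1$, and meets each of them. This is impossible, since a semialgebraic set has finitely many components. So $c=c'$, and $h=\id$ on the dense set $M'$.
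\end{proof}

Let $K_N$ be as in Proposition \ref{exhaust} for $\G=\SA(M)$. For $y\in\SA(M)$, put
$$\Xi(y)=\{x\in\SA(M): x^{-1}yx=cf\text{ for some }c\in\SA(M)_B\}.$$

\begin{proposition}\label{dimension}
For all $y$ and $N$, the set $\Xi(y)\cap K_N$ is semialgebraic of dimension at most $\delta=rn2^n$.
\end{proposition}

\begin{proof}
The set is defined by the first-order condition that $x^{-1}yxf^{-1}$ fix $M\setminus B$ pointwise. Suppose that it contains a point $x_*$. For every $x$ in the set, Lemma \ref{rigid}(a) applies to $x_*^{-1}x$. Assign to $x$ the resulting permutation of the $o_i$, together with the $rn2^n$ diagonal entries. These entries are limits of ratios of coordinates, so this is a semialgebraic map from $\Xi(y)\cap K_N$ to a finite union of copies of $\R^\delta$. If $x$ and $x'$ have the same image, then by continuity they agree near every $o_i$. Lemma \ref{rigid}(b), applied to $(x')^{-1}x$, gives $x=x'$. So the map is injective.
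\end{proof}

By contrast, a nontrivial normal subgroup supplies perturbations with arbitrarily many parameters.

\begin{lemma}\label{normal}
Let $\PL_0(M)\subset\Gamma\subset\SA(M)$, and let $H$ be a nontrivial normal subgroup of $\Gamma$. There is a wandering box $B$ such that $H_B$ contains semialgebraic sets of arbitrarily large dimension.
\end{lemma}

\begin{proof}
Choose $g\in H$ and a wandering box $B$ with $g(B)\cap B=\emptyset$. By the Alexander trick, $\PL(M)_B\subset\Gamma$. We use the usual double commutator argument. For $u,v\in\PL(M)_B$, the element $[u,g]=u\cdot gu^{-1}g^{-1}$ lies in $H$, and its second factor commutes with $u$ and $v$. So $[u,v]=[[u,g],v]\in H_B$.

Given $m$, choose $m$ disjoint open cubes in $B$. In each, choose two noncommuting PL homeomorphisms compactly supported in that cube, and take their commutator. Conjugate these $m$ commutators by independent small translations, and multiply them. This gives an injectively parametrized family $(g_p)_{p\in P}$ in $H_B$ with $\dim P=mn$. One of the countably many semialgebraic sets $\{p:g_p\in K_N\}$ has dimension $mn$, and so does its image in $K_N$.
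\end{proof}

\section{Completing the proof}

We first record how a non-closed kernel produces solutions of infinite systems of equations.

\begin{lemma}\label{equations}
Let $G$ be a \v{C}ech-complete group, $\phi:G\to\Gamma$ a surjective homomorphism, and $H=\phi(\overline{\ker\phi})$. For any $f\in\Gamma$ and $c_0,c_1,\ldots\in H$, there are $x_0,x_1,\ldots\in\Gamma$ with
\begin{equation}\label{system}
x_jf=x_{j+1}(c_jf)x_{j+1}^{-1}\qquad\text{for all }j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Each coset of $\ker\phi$ in $\overline{\ker\phi}$ is dense in that group. So each $c_j$ has lifts in every identity neighborhood of $G$. Write $G=\bigcap_jO_j$, where $O_0\supset O_1\supset\cdots$ are open subsets of a compact Hausdorff space $\widehat G$. Fix a lift $\tilde f$ of $f$.

We define open identity neighborhoods $V_j$ inductively, starting with $V_0=G$. Given $V_j$, choose a lift $\tilde c_j\in V_j$ of $c_j$, and define $w_j:G\to G$ by
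$$w_j(z)=z\,\tilde c_j\tilde f\,z^{-1}\tilde f^{-1}.$$
This map is continuous, and $w_j(1)=\tilde c_j\in V_j$. Choose $V_{j+1}$ so small that $w_j(V_{j+1})\subset V_j$ and that, for each $i\le j$, the closure in $\widehat G$ of $w_i\circ\dots\circ w_j(V_{j+1})$ lies in $O_j$.

Let $z^{(m)}_i=w_i\circ\dots\circ w_m(1)$ for $i\le m$, and $z_i^{(m)}=1$ for $i>m$. Let $(z_i)$ be a cluster point of the sequence $z^{(m)}$ in the compact space $\widehat G^{\N}$. For $i\le j\le m$ we have $z_i^{(m)}\in w_i\circ\dots\circ w_j(V_{j+1})$. Hence $z_i\in\bigcap_{j\ge i}O_j=G$. By continuity, $z_i=w_i(z_{i+1})$ for all $i$. Take $x_i=\phi(z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be \v{C}ech-complete and $\phi:G\to\Gamma$ surjective. Suppose that $\ker\phi$ is not closed. Then $H=\phi(\overline{\ker\phi})$ is a nontrivial normal subgroup of $\Gamma$. Let $f\in\Gamma$ be the map of Section \ref{conj sec}, and let $B$ be given by Lemma \ref{normal}.

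Choose a countable real closed field $k\subset\R$ over which $M$, $f$, $B$, and all the sets $K_N$ with their actions on $M$ are defined. For $g_1,\dots,g_s\in\SA(M)$, let $\td(g_1,\dots,g_s)$ be the transcendence degree over $k$ of the field generated by their coordinates in a set $K_N$ that contains them. This number is finite. It does not depend on $N$, since the inclusions between the $K_N$ are injective semialgebraic maps defined over $k$.

Recall that if a nonempty semialgebraic set $E$ is defined over a countable field $F\subset\R$, then $\dim E$ is the largest transcendence degree over $F$ of a point of $E$. So by Lemma \ref{normal}, we can choose $c_j\in H_B$ with
$$\td(c_j)\geq j^2\qquad\text{for all }j\geq 0.$$
Let $(x_j)$ be a solution of \eqref{system}. Then $x_{j+1}\in\Xi(x_jf)\cap K_N$ for some $N$ depending on $j$. This set is defined over the field generated by $k$ and the coordinates of $x_j$. By Proposition \ref{dimension}, it has dimension at most $\delta$. By induction,
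$$\td(x_0,\dots,x_{j+1})\le\td(x_0)+(j+1)\delta .$$
The element $c_j=x_{j+1}^{-1}x_jfx_{j+1}f^{-1}$ is definable from $x_j$ and $x_{j+1}$ over $k$, so its coordinates are algebraic over the field generated by $k$ and theirs. Therefore $j^2\le\td(x_0)+(j+1)\delta$ for all $j$, which is absurd.

So $\ker\phi$ is closed, and the quotient topology on $G/\ker\phi\cong\Gamma$ is a Hausdorff group topology. It is Baire, because the quotient map is continuous and open. Since $\Gamma$ is locally moving, this topology is discrete by Theorem \ref{baire}(a). That is, $\ker\phi$ is open. If $G$ were Polish, then $\ker\phi$ would have countable index, whereas $\Gamma$ is uncountable.
\end{proof}

\subsection{The piecewise projective group}

Let $\Gamma$ be the group of homeomorphisms of $S^1=\R P^1$ that agree with an element of $\mathrm{PSL}(2,\R)$ on each interval of some finite partition.

\begin{proof}[Proof of Corollary \ref{projective}]
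Cut $\R P^1$ into three arcs, and identify them by projective maps with the three sides of a triangle. This identifies $\R P^1$ with a polygon $M$. Elements of $\Gamma$ become piecewise rational, hence semialgebraic, homeomorphisms of $M$. Every orientation preserving PL homeomorphism of $M$ is piecewise projective. So $\PL_0(M)\subset\Gamma\subset\SA(M)$, and Theorems \ref{baire}(a) and \ref{main} apply.
\end{proof}

\end{document}
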